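\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Rigidity without a Harnack inequality]{Rigidity in nonlocal phase transitions without a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savin's theorem that a minimizing solution of
$$\triangle^{\frac 12} u=W'(u) \quad \mbox{in} \quad \R^n$$
is one-dimensional if its zero set is asymptotically flat. We measure flatness at all points of the interface at once and rescale at a worst scale. This choice supplies the compactness that was previously obtained from a Harnack inequality for level sets.
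\end{abstract}
\maketitle

\section{Introduction}

This paper concerns entire solutions $u:\R^n\to[-1,1]$, $n\ge 2$, of
\be\label{eq}
\triangle^{1/2}u=W'(u), \qquad \triangle^{1/2}u(x):=PV\int_{\R^n}\frac{u(x+z)-u(x)}{|z|^{n+1}}\,dz.
\ee
The potential $W\in C^2([-1,1])$ is positive in $(-1,1)$, and
$$W(\pm1)=W'(\pm 1)=0,\qquad W''(\pm1)>0.$$

For the equation $\triangle^s u=W'(u)$, the one-dimensional symmetry of asymptotically flat minimizers was proved by Savin for $s=1$ in \cite{S1}, for $s\in(\frac12,1)$ in \cite{S2}, and for $s=\frac12$ in \cite{S3}. The range $s<\frac12$ is due to Dipierro, Serra and Valdinoci \cite{DSV}. Wang \cite{W} gave a second proof for $s=1$, modeled on Allard's theorem. For $s=\frac12$ we know of no earlier proof other than that of \cite{S3}.

The energy associated with \eqref{eq} is
$$J(u,\Omega)=\frac14\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{(u(x)-u(z))^2}{|x-z|^{n+1}}\,dx\,dz+\int_\Omega W(u)\,dx .$$
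We call $u$ a global minimizer if, for each bounded open set $\Omega$, it minimizes $J(\cdot,\Omega)$ among functions with values in $[-1,1]$ that agree with $u$ outside $\Omega$. Such a function solves \eqref{eq}. Our purpose is to give a simpler proof of the main theorem of \cite{S3}.

\begin{thm}[Savin]\label{TM}
Let $u$ be a global minimizer of $J$. Assume that
\be\label{flat}
\{u=0\}\cap B_{l_k}\subset\{|x\cdot\xi_k|<\theta_k\}
\ee
for some unit vectors $\xi_k$ and positive numbers $l_k\to\infty$, $\theta_k=o(l_k)$. Then $u$ is one-dimensional, that is, a function of $x\cdot\xi$ for some unit vector $\xi$.
\end{thm}

This is the result from which \cite{S3} obtains the symmetry of all global minimizers for $n\le7$, and of monotone solutions with limits $\pm1$ for $n\le 8$.

The proof is organized around one quantity. Fix $\gamma\in(0,1)$ and $c_0>0$ such that $W''\ge c_0$ on the intervals $[-1,-\gamma]$ and $[\gamma,1]$, which we call the {\it wells}. The {\it interface} of $u$ is
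$$\Sigma:=\{|u|\le\gamma\}.$$
For $x\in\Sigma$, let $\omega(x,r)$ be the least $h\ge0$ for which there is a unit vector $\nu$ with
\be\label{width}
\pm u(x+z)>\gamma\qquad\mbox{whenever}\quad |z|<r,\quad \pm z\cdot\nu>h,
\ee
for both choices of sign. The {\it width} of the interface at scale $r$ is
$$\omega(r):=\sup_{x\in\Sigma}\omega(x,r).$$
Most of the paper is devoted to the following statement, in which $u$ need not be a minimizer.

\begin{thm}\label{TU}
Let $u$ solve \eqref{eq}. If $\Sigma\neq\emptyset$ and $\omega(r)=o(r)$ as $r\to\infty$, then $u$ is one-dimensional.
\end{thm}

The idea is as follows. If $\omega(r)\le Cr^\alpha$ for some $\alpha<1$, the sliding method shows that $u$ is one-dimensional. Otherwise there are arbitrarily large scales $r$ at which
$$\omega(\lambda r)\le 2\max\{\lambda^{1/2},\lambda\}\,\omega(r)\qquad\mbox{for all }\lambda\ge 1/r.$$
Since $\omega$ is a supremum over all centers, for $\lambda<1$ this is a H\"older estimate at every point of $\Sigma$. Hence the interface, divided by $r$ horizontally and by $\omega(r)$ vertically, converges to an entire graph of subquadratic growth. One barrier shows that the graph is harmonic. It is then a plane, although its width was normalized to be of order one.

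In \cite{S3} the corresponding compactness comes from a Harnack inequality for level sets. That inequality rests on an integral curvature estimate, a weak Harnack theorem of De Silva and Savin, and sharp energy bounds obtained by rearrangement. None of these is needed here, nor are the harmonic extension, the two families of planar supersolutions, or the decay rates of the one-dimensional solution.

To pass from \eqref{flat} to $\omega(r)=o(r)$ we quote the convergence of rescaled minimizers to sets of least perimeter, with the density estimates, from \cite{SV1,SV2}, and De Giorgi's classical theorem for such sets. They are stated in Section 6. This step is a qualitative compactness argument which gives no rate, and it is the only place where minimality is used.

Several of our tools are borrowed. Proving by barriers that the rescaled interface is harmonic is the strategy of \cite{S1,S3}. The passage from a power decay at all points to symmetry by sliding follows \cite{DSV}, and the sliding itself goes back to the work on Gibbons' conjecture \cite{BHM,F}. Rescaling at a worst scale to reach a Liouville theorem is a known device in regularity theory, see \cite{Sim,Se}. The mean curvature expansion in Lemma \ref{curv} is a variant of those in \cite{IS,PV}. The iteration in Section 6 is the compactness method of \cite{AL}. What we add is the observation that the worst scale for the uniform width makes the Harnack inequality unnecessary, together with a barrier that needs no corrector.

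Section 2 contains notation and two elementary lemmas, and Section 3 the computation behind the barrier. We prove the power decay of the flatness in Section 4, Theorem \ref{TU} in Section 5, and Theorem \ref{TM} in Section 6.

\section{Preliminaries}

We write $x=(x',x_n)\in\R^{n-1}\times\R$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$, $W$, $\gamma$ and $c_0$. Matrices carry the operator norm. A {\it solution} is a solution of \eqref{eq} in $\R^n$ with values in $[-1,1]$.

We use two standard facts. First, $\|u\|_{C^{1,1/2}(\R^n)}\le C$ for every solution, by \cite[Propositions 2.8 and 2.9]{Sil}. Thus any sequence of translates of $u$ has a subsequence converging locally uniformly to a solution. Second, by \cite[Theorem 2]{PSV} there is a strictly increasing $g\in C^2(\R)$, with $g'$ bounded, such that
$$g(0)=0,\qquad g(\pm\infty)=\pm1,\qquad g(x_n)\mbox{ is a solution.}$$

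The least $h$ in \eqref{width} exists by compactness of the sphere, and we fix a corresponding direction $\nu(x,r)$. Both $\omega(x,r)$ and $\omega(r)$ are nondecreasing in $r$ and at most $r$.

\begin{lem}[Tilt]\label{tilt}
If $x,z\in\Sigma$ and $B_\rho(z)\subset B_r(x)$, then
$$|\nu(x,r)-\nu(z,\rho)|\le 4\,\omega(r)/\rho.$$
\end{lem}

\begin{proof}
Call the two vectors $\nu$ and $\nu'$, suppose the inequality fails, and let $e=(\nu-\nu')/|\nu-\nu'|$. Then $e\cdot\nu=-e\cdot\nu'=\frac12|\nu-\nu'|>2\omega(r)/\rho$. Also $|(z-x)\cdot\nu|\le\omega(r)$, because $z\in\Sigma$. For $t<\rho$ close to $\rho$, the point $p=z+te$ therefore satisfies
$$(p-x)\cdot\nu>\omega(r),\qquad (p-z)\cdot\nu'<-\omega(r)\le-\omega(\rho).$$
So $u(p)>\gamma$ and $u(p)<-\gamma$, which is absurd.
\end{proof}

\begin{lem}[Comparison in the wells]\label{mp}
a) Let $u_1,u_2$ be solutions. Assume that at each point where $u_1>u_2$ the two values lie in the same well. Then $u_1\le u_2$.

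b) If $u$ is a solution and $\sup_k|u(x_k)|<1$, then $\operatorname{dist}(x_k,\Sigma)$ is bounded. In particular $\Sigma\ne\emptyset$ unless $u\equiv\pm1$.
\end{lem}

\begin{proof}
a) The function $v=u_1-u_2$ satisfies $\triangle^{1/2}v\ge c_0v$ in $\{v>0\}$. The function $\psi=(1+|x|^2)^{1/4}$ has bounded Hessian and is $\frac12$-H\"older, so $\triangle^{1/2}\psi\le C$. Suppose $v(x_0)>0$. For small $\delta>0$, at a maximum point of $v-\delta\psi$ we have
$$\tfrac12c_0v(x_0)\le c_0v\le\triangle^{1/2}v\le C\delta,$$
which fails as $\delta\to0$.

b) Otherwise a subsequence of $u(x_k+\cdot)$ converges to a solution $\bar u$ with $|\bar u|\ge\gamma$ and $|\bar u(0)|<1$. Its values lie in a single well. Comparing it with the constant $1$ or $-1$ by part a) gives $|\bar u|\equiv1$, a contradiction.
\end{proof}

\section{Curved profiles}

We will work with the truncated operator
$$L_Rv(x):=PV\int_{B_R}\frac{v(x+z)-v(x)}{|z|^{n+1}}\,dz .$$
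For $|v|\le1$ it differs from $\triangle^{1/2}v$ by at most $C/R$. Splitting the integral at $|z|=N$, we also see that
\be\label{cut}
|v|\le1,\quad |D^2v|\le CN^{-2}\quad\mbox{in }B_R(x)\qquad\Longrightarrow\qquad |L_Rv(x)|\le C/N.
\ee
The next lemma estimates the error in the equation when $g$ is composed with a distance function.

\begin{lem}\label{curv}
Let $R\ge2$ and $d\in C^2(B_R)$, with $|\nabla d(0)|=1$ and $|D^2d|\le 1/R$. Set
$$t:=d(0),\qquad \mathcal E:=L_R[g(d)](0)-W'(g(t)).$$

a) We have $\mathcal E\le C_0\,\dfrac{\log R}{R}$, with $C_0$ depending only on $n$ and $W$.

b) Consider a sequence of such functions with $R\to\infty$, $t$ bounded and $\nabla d(0)\to e_n$. Assume that for some symmetric matrix $A$ with $Ae_n=0$,
$$\sup_{B_{R^\beta}}|R\,D^2d-A|\to0\qquad\mbox{for every }\beta<1.$$
Then, with $c_1=c_1(n)>0$,
$$\mathcal E\le\big(c_1\operatorname{tr}A+o(1)\big)\frac{\log R}{R}.$$
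\end{lem}

\begin{proof}
After a rotation, which in b) tends to the identity, $\nabla d(0)=e_n$. Since $g(t+z_n)$ is a solution,
$$R\,\mathcal E=R\int_{B_R}\frac{g(d(z))-g(t+z_n)}{|z|^{n+1}}\,dz+O(1).$$
The numerator is $O(|z|^2/R)$, so any subset of $B_2$ contributes $O(1)$. Hence
$$R\,\mathcal E=\sum_\rho I(\rho)+O(1),$$
where $\rho$ runs over the $\lfloor\log_2R\rfloor$ radii $R,R/2,R/4,\dots$ that are at least $2$, and
$$I(\rho):=\frac R\rho\int K(z)\big[g(d(\rho z))-g(t+\rho z_n)\big]dz,\qquad K(z):=\frac{\chi_{B_1\setminus B_{1/2}}(z)}{|z|^{n+1}}.$$

Suppose that a bounded function $q$ of $z'$ satisfies
\be\label{q}
d(\rho z)\le t+\rho z_n+\frac{\rho^2}R\,q(z')\qquad\mbox{in }B_1.
\ee
As $g$ is increasing, the bracket in $I(\rho)$ is at most
$$\frac{\rho^2}{R}\,q(z')\int_0^1g'\Big(t+\rho z_n+\lambda\frac{\rho^2}Rq(z')\Big)d\lambda .$$
Taking the argument $\tau$ of $g'$ as a variable in place of $z_n$, we get
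\be\label{I}
I(\rho)\le\int_0^1\int_{|z'|<1}\int_\R K\Big(z',\frac{\tau-t}\rho-\lambda\frac{\rho}Rq(z')\Big)\,q(z')\,g'(\tau)\,d\tau\,dz'\,d\lambda .
\ee
We may always take $q=\frac12$. Since $K$ is bounded and $\int g'=2$, this gives $I(\rho)\le C$ and proves a).

For b), fix $\delta>0$ and $\beta\in(\frac12,1)$, and consider the radii $R^{1-\beta}\le\rho\le R^\beta$. For large $R$, Taylor's formula gives \eqref{q} with $q=\frac12Az\cdot z+\delta$, which does not depend on $z_n$. Along any sequence of these radii we have $\rho\to\infty$ and $\rho/R\to0$. Moreover $K$ is continuous at $(z',0)$ for almost every $z'$. By dominated convergence the right side of \eqref{I} tends to
$$2\int K(z',0)\,q(z')\,dz'=c(n)\operatorname{tr}A+C(n)\,\delta,$$
uniformly over these radii. The other radii make up a fraction $2(1-\beta)+o(1)$ of the total, and for them $I(\rho)\le C$. We sum over $\rho$, divide by $\log R$, and let $R\to\infty$, then $\delta\to0$ and $\beta\to1$.
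\end{proof}

\section{Decay of flatness}

\begin{prop}\label{decay}
Under the hypotheses of Theorem \ref{TU}, there is $\alpha\in(0,1)$ such that $r^{-\alpha}\omega(r)$ is bounded for $r\ge1$.
\end{prop}

\begin{proof}
Suppose that there is no such $\alpha$.

\medskip

{\it Choice of the scale.} Let $k\ge2$ and $\alpha=1-\frac1k$. For $\delta>0$ small enough,
$$S:=\sup_{\rho\ge1}\frac{\omega(\rho)}{\rho^\alpha+\delta\rho}\ge2k,$$
and $S$ is finite since $\omega(\rho)\le\rho$. Choose $r\ge1$ at which the quotient is at least $S/2$, and set $\theta:=\omega(r)$. Then $r\ge\theta\ge kr^{1-1/k}$, and
\be\label{peak}
\omega(\lambda r)\le 2\theta\max\{\lambda^{1/2},\lambda\}\qquad\mbox{for all }\lambda\ge1/r.
\ee
We omit the index $k$ from $r$, $\theta$ and the objects built from them. All limits are taken as $k\to\infty$, and $k$ is always assumed large. Put $l:=r^2/\theta$, so that $l\le r^{1+1/k}$. Using the hypothesis $\omega(r)=o(r)$ we have
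\be\label{scales}
\theta\to\infty,\qquad \theta=o(r),\qquad r=o(l),\qquad l^\beta=o(r)\quad\mbox{for every }\beta<1.
\ee
We choose coordinates, depending on $k$, in which
\be\label{norm}
0\in\Sigma,\qquad\omega(0,r)\ge\theta/2,\qquad\nu(0,r)=e_n.
\ee

Lemma \ref{tilt} and \eqref{peak}, applied to consecutive dyadic balls, give
\be\label{rot}
|\nu(0,2^jr)-e_n|\le16j\,\theta/r,\qquad j=0,1,2,\dots
\ee
Thus in $B_{2^jr}$ we have $\pm u>\gamma$ where $\pm x_n>(2+16j)2^j\theta$. Consequently $\pm u(x)>\gamma$ whenever $\pm x_n>C\theta(1+|x|/r)^{3/2}$. In $B_l$ we have $\theta(|x_n|/r)^{3/2}\le(\theta/r)^{1/2}|x_n|$, and this term can be absorbed on the left. Therefore
\be\label{growth}
\pm u(x)>\gamma\qquad\mbox{if}\quad x\in B_l,\quad\pm x_n>C\theta\,(1+|x'|/r)^{3/2}.
\ee

\medskip

{\it Claim 1:} Along a subsequence there is a continuous $w:\R^{n-1}\to\R$, with $w(0)=0$ and $|w(y)|\le C(1+|y|)^{3/2}$, such that for any sequence of points $x\in B_l$ with $x'/r\to y$,
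\be\label{conv}
\begin{aligned}
u(x)\ge-\gamma\quad&\Longrightarrow\quad\liminf x_n/\theta\ge w(y),\\
u(x)\le\gamma\quad&\Longrightarrow\quad\limsup x_n/\theta\le w(y).
\end{aligned}
\ee

{\it Proof:} Along a subsequence, the sets
$$\{(x'/r,\,x_n/\theta):\ x\in\Sigma\cap B_l\}$$
converge in the sense of Kuratowski to a closed set $F\ni0$. This means that $F$ contains all their cluster points, and that each point of $F$ is a limit of points of these sets. By \eqref{growth} and the intermediate value theorem, $F$ has at least one point over each $y\in\R^{n-1}$, and all such points have height at most $C(1+|y|)^{3/2}$ in absolute value.

Two points of $F$ over the same $y$ come from sequences $x,z\in\Sigma$ with $|x|=O(r)$ and $|x-z|=o(r)$. Fix $\lambda\in(0,1)$, and $j$ such that $B_{\lambda r}(x)\subset B_{2^jr}$ for all $k$. Lemma \ref{tilt}, \eqref{peak} and \eqref{rot} give $|\nu(x,\lambda r)-e_n|=O(\theta/r)$. Since $z\in\Sigma\cap B_{\lambda r}(x)$,
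$$|x_n-z_n|\le\omega(\lambda r)+O(\theta/r)\,|x-z|\le\big(2\lambda^{1/2}+o(1)\big)\theta .$$
As $\lambda$ is arbitrary, the two points coincide. So $F$ is the graph of a locally bounded function $w$, which is continuous because $F$ is closed.

Finally, if $u(x)\ge-\gamma$, then by \eqref{growth} the vertical line through $x$ meets $\Sigma\cap B_l$ at or below $x$. This gives the first implication in \eqref{conv}, and the second is symmetric.

\medskip

{\it Claim 2:} $w$ is harmonic.

{\it Proof:} We show that $w$ is superharmonic in the viscosity sense. The same argument for $-u(x',-x_n)$ and the potential $W(-\,\cdot)$ shows that it is subharmonic.

Fix a smooth even $\zeta:\R\to[0,1]$ with $\zeta=0$ on $[-1,1]$ and $\zeta=1$ outside $(-2,2)$. Suppose that a quadratic polynomial $P$ with $\triangle P>0$ touches $w$ from below at $y_0$, in a neighborhood of $y_0$. For $\delta>0$ small and $N$ large, the smooth function
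$$\varphi(y):=P(y)-\big(\delta+N\zeta(N|y-y_0|)\big)|y-y_0|^2$$
has bounded Hessian and satisfies
\be\label{phi}
\triangle\varphi(y_0)>0,\qquad\varphi(y_0)=w(y_0),\qquad\varphi\le w-\delta|y-y_0|^2\quad\mbox{in }\R^{n-1}.
\ee

\smallskip

{\it Step 1: the test surface.} Fix $a\in(0,\frac14]$ with $a|D^2\varphi|\le\frac1{10}$, and let
$$R:=al,\qquad f(x'):=\theta\,\varphi(x'/r),\qquad\Gamma:=\{x_n=f(x')\}.$$
Let $d$ be the signed distance to $\Gamma$, positive above $\Gamma$. We have $f(0)=o(r)$, $\nabla f(0)\to0$ and $R\,D^2f=aD^2\varphi(x'/r)$. So $|\nabla f|\le1$ for $|x'|\le4R$, and at each of its points $\Gamma$ has a tangent ball of radius $10R$ on either side. By the usual formula for $D^2d$ in terms of the principal curvatures \cite[Section 14.6]{GT}, $d$ is smooth in $B_{4R}$, with $|\nabla d|=1$ and $|D^2d|\le1/R$. The same formula shows that, for sequences of points $x$,
\be\label{hess}
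\frac xr\to(y_0,0)\quad\Longrightarrow\quad\nabla d(x)\to e_n,\quad R\,D^2d(x)\to A:=-a\begin{pmatrix}D^2\varphi(y_0)&0\\0&0\end{pmatrix}.
\ee

We also claim that, for sequences $x\in B_{2R}$,
\be\label{loc}
\liminf u(x)>-1,\quad d(x)\le o(\theta)\qquad\Longrightarrow\qquad \frac xr\to(y_0,0).
\ee
Indeed, by Lemma \ref{mp} b) we can arrange $u(x)\ge-\gamma$ by moving $x$ a bounded distance, which is $o(\theta)$. Let $y=x'/r$. The bound on $\nabla f$ gives $x_n\le f(x')+2d^+(x)$, so by \eqref{growth} and \eqref{phi}
$$-C(1+|y|)^{3/2}\le x_n/\theta\le w(y)-\delta|y-y_0|^2+o(1).$$
Hence $y$ and $x_n/\theta$ are bounded. Now \eqref{conv} forces $y\to y_0$, and \eqref{loc} follows.

\smallskip

{\it Step 2: the barrier.} With $C_0$, $c_1$ from Lemma \ref{curv}, set
$$\mu:=\frac{\log R}R,\qquad\Lambda:=\frac{C_0+2}{c_0},\qquad\sigma:=\min\Big\{1,-\frac{c_1}2\operatorname{tr}A\Big\}>0.$$
Let $M$ be a large constant, independent of $k$, with $|g(\pm M)|>\gamma$. In $\overline B_{3R}$ consider the functions
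$$v_s:=g(d+s)+\Lambda\mu\,\zeta\Big(\frac{d+s}M\Big)+2\,\zeta\Big(\frac{|x|}R\Big),\qquad s\in\R.$$
For large $s$ we have $v_s>1\ge u$. On the other hand, by \eqref{growth} and \eqref{conv}, $u$ vanishes at a point $\bar x=(ry_0,\theta w(y_0)+o(\theta))\in B_R$. There $d(\bar x)=o(\theta)$, and $v_s(\bar x)=0=u(\bar x)$ for $s=-d(\bar x)$. Decreasing $s$ from $+\infty$, we thus reach a value $s\ge-d(\bar x)$ for which
$$v_s\ge u\quad\mbox{in }\overline B_{3R},\qquad v_s(x^*)=u(x^*)\quad\mbox{at some point }x^*.$$
Since $v_s>1$ outside $B_{2R}$, we have $x^*\in B_{2R}$. With $t:=d(x^*)+s$,
\be\label{val}
u(x^*)\ge g(t)+\Lambda\mu\,\zeta(t/M),\qquad\mbox{with equality if }x^*\in B_R.
\ee

At the contact point,
$$W'(u(x^*))\le L_Ru(x^*)+C/R\le L_Rv_s(x^*)+C/R.$$
By \eqref{cut}, the last two terms of $v_s$ contribute at most $C\Lambda\mu/M+C/R$. We fix $M$ so large that $C\Lambda/M<\sigma$. As $1/R=o(\mu)$, we obtain
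\be\label{contact}
W'(u(x^*))-W'(g(t))\le\mathcal E+\sigma\mu,
\ee
where $\mathcal E$ is the quantity of Lemma \ref{curv} for the function $d(x^*+\cdot)+s$.

\smallskip

{\it Step 3: the contact point.} We first note that
\be\label{well}
\mbox{if $u(x^*)$ and $g(t)$ lie in the same well, then $|t|<2M$.}
\ee
Otherwise, by \eqref{val}, the left side of \eqref{contact} is at least $c_0\Lambda\mu=(C_0+2)\mu$, while by Lemma \ref{curv} a) the right side is at most $(C_0+1)\mu$.

Recall that $u(x^*)\ge g(t)$. If $t\ge2M$, both values lie in the upper well. If $u(x^*)\le g(-2M)$, both lie in the lower well and $t\le-2M$. These cases are excluded by \eqref{well}, so
$$u(x^*)>g(-2M),\qquad d(x^*)=t-s\le2M+d(\bar x)=o(\theta).$$
By \eqref{loc}, $x^*/r\to(y_0,0)$. In particular equality holds in \eqref{val}. Since $\mu\to0$, either $|t|\le M$ and $u(x^*)=g(t)$, or the two values lie in the same well. In both cases $|t|<2M$ and the left side of \eqref{contact} is nonnegative.

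By \eqref{scales}, $R^\beta=o(r)$ for every $\beta<1$, so \eqref{hess} holds for every sequence of points in $B_{R^\beta}(x^*)$. Therefore Lemma \ref{curv} b) applies and gives $\mathcal E\le(-2\sigma+o(1))\mu$. The right side of \eqref{contact} is then negative. This contradiction proves Claim 2.

\medskip

An entire harmonic function of subquadratic growth is affine, so $w(y)=p\cdot y$ for some $p\in\R^{n-1}$. By \eqref{conv}, for large $k$ we have
$$\pm u(x)>\gamma\qquad\mbox{if}\quad x\in B_r,\quad\pm\Big(x_n-\frac\theta r\,p\cdot x'\Big)>\frac\theta4 .$$
Hence $\omega(0,r)\le\theta/4$, contrary to \eqref{norm}.
\end{proof}

\section{Sliding}

\begin{proof}[Proof of Theorem \ref{TU}]
Here constants may depend on $u$. By Proposition \ref{decay} and Lemma \ref{tilt},
$$|\nu(x,2^{j+1})-\nu(z,2^j)|\le C2^{-(1-\alpha)j}\qquad\mbox{if}\quad x,z\in\Sigma,\quad|x-z|\le2^j,\quad j\ge0.$$
Taking $z=x$ shows that $\nu(x,2^j)$ converges, with error at most $C2^{-(1-\alpha)j}$. Taking $z\ne x$ shows that the limit does not depend on $x$. We may assume that it is $e_n$, and then
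\be\label{cusp}
\pm u(x+z)>\gamma\qquad\mbox{if}\quad x\in\Sigma,\quad\pm z_n>C(1+|z|)^\alpha .
\ee

Fix a unit vector $e$ with $e\cdot e_n>0$. By \eqref{cusp}, every ray in the direction $-e$ eventually lies in $\{u<-\gamma\}$. If it starts at a point where $u\ge-\gamma$, it must therefore meet $\Sigma$. Applying \eqref{cusp} at a point of intersection, we find $T=T(e)$ such that for all $x\in\R^n$
\be\label{far}
u(x)\ge-\gamma,\quad\tau\ge T\qquad\Longrightarrow\qquad u(x+\tau e)>\gamma .
\ee

Call $\tau>0$ {\it bad} if $u\le u(\cdot+\tau e)$ fails somewhere. For bad $\tau$, Lemma \ref{mp} a) gives a point $x$ where it fails and the two values are not in the same well. Thus
\be\label{bad}
u(x)>u(x+\tau e),\qquad u(x)>-\gamma,\qquad u(x+\tau e)<\gamma,
\ee
and $\tau<T$ by \eqref{far}.

Suppose that bad values exist, and let $\tau_0\in(0,T]$ be their supremum. By continuity $u\le u(\cdot+\tau_0e)$. Take bad values $\tau_k\to\tau_0$ and points $x_k$ as in \eqref{bad}, and let $\bar u$ be a subsequential limit of $u(x_k+\cdot)$. The function $v=\bar u(\cdot+\tau_0e)-\bar u$ is nonnegative and vanishes at $0$. By the equation $\triangle^{1/2}v(0)=0$, so $v\equiv0$ and $\bar u$ is periodic in the direction $e$. However, \eqref{far} and \eqref{bad} give
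$$\bar u(\tau e)\ge\gamma,\qquad\bar u((\tau_0-\tau)e)\le-\gamma\qquad\mbox{for all }\tau\ge T,$$
which is incompatible with periodicity.

Hence $\p_eu\ge0$ whenever $e\cdot e_n>0$. By continuity this also holds for $e$ and $-e$ when $e\cdot e_n=0$, so $u$ depends only on $x_n$.
\end{proof}

\section{Uniform flatness of minimizers}

It remains to check that the minimizer in Theorem \ref{TM} satisfies $\omega(r)=o(r)$. For a measurable set $E$, we denote by $\p E$ the set of points all of whose neighborhoods meet both $E$ and $E^c$ in positive measure. We quote two results.

\begin{thm}[Savin--Valdinoci]\label{SV}
Let $u$ be a global minimizer of $J$.

a) If $x_k\in\R^n$ and $r_k\to\infty$, a subsequence of $u_k(z):=u(x_k+r_kz)$ converges in $L^1_{loc}$ to $\chi_E-\chi_{E^c}$, where $E$ minimizes perimeter in every ball.

b) Let $t_1,t_2\in(-1,1)$. If $u(x)>t_1$, then $|\{u>t_2\}\cap B_\rho(x)|\ge c\rho^n$ for all $\rho\ge C(t_1,t_2)$. The same holds for $-u$.
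\end{thm}

Part a) is \cite[Theorem 1.3]{SV1} together with the energy bound \cite[Theorem 1.3]{SV2}. Part b) is \cite[Theorem 1.4]{SV2}.

\begin{thm}[De Giorgi]\label{DG}
There are $\eps_0,\eta\in(0,\frac12)$, depending only on $n$, with the following property. If $E$ minimizes perimeter in $B_1$, $0\in\p E$, and $\p E\cap B_1\subset\{|z_n|\le\eps\}$ with $0<\eps\le\eps_0$, then for some unit vector $\nu$
$$\p E\cap B_{2\eta}\subset\{|z\cdot\nu|\le\eps\eta/2\}.$$
\end{thm}

See \cite{G} for De Giorgi's theory, and \cite{S4} for its formulation in terms of flatness. The next lemma transfers flatness between $E$ and $u$.

\begin{lem}\label{transfer}
In Theorem \ref{SV} a), assume that $x_k\in\Sigma$ and pass to the convergent subsequence. Then $0\in\p E$, and each point of $\p E$ is a limit of zeros of $u_k$. Moreover, there is $c_2=c_2(n,W)>0$ such that, if $\nu$ is a unit vector and $0\le h\le c_2\rho$, then
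$$\p E\cap B_{2\rho}\subset\{|z\cdot\nu|\le h\}\qquad\Longrightarrow\qquad\limsup\frac{\omega(x_k,\rho r_k)}{r_k}\le h.$$
\end{lem}

\begin{proof}
By Theorem \ref{SV} b) at $x_k$, both $E$ and $E^c$ fill a fixed fraction of every ball centered at $0$. Thus $0\in\p E$. In any ball centered on $\p E$, the function $u_k$ changes sign for large $k$, and so it has a zero there.

Next, $u_k\to1$ locally uniformly in any open set contained in $E$ up to a null set. Otherwise, by Theorem \ref{SV} b), the sets $\{u_k<0\}$ would fill a fixed volume of a compact subset along a subsequence, against the $L^1_{loc}$ convergence. The same holds for $E^c$ with limit $-1$.

Each of the two caps $B_{2\rho}\cap\{\pm z\cdot\nu>h\}$ is connected and misses $\p E$, so up to a null set it lies in $E$ or in $E^c$. If $c_2$ is small, the volume bounds at $0$ show that one lies in $E$ and the other in $E^c$. The uniform convergence on the sets $\overline B_\rho\cap\{|z\cdot\nu|\ge h'\}$, $h'>h$, gives the conclusion.
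\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
If $\Sigma=\emptyset$, then $u$ is constant by Lemma \ref{mp} b). Assume that $\Sigma\ne\emptyset$, and fix $0<\eps\le\min\{\eps_0,c_2\}$.

\medskip

{\it Claim 1:} For each $x\in\Sigma$ there are arbitrarily large $l$ with $\omega(x,l)\le\eps l$.

{\it Proof:} Use Lemma \ref{transfer} with $x_k=x$ and $r_k=l_k$, along a subsequence with $\xi_k\to\xi$. By \eqref{flat}, $\p E\cap B_1\subset\{z\cdot\xi=0\}$. Hence $\omega(x,l_k/2)=o(l_k)$.

\medskip

{\it Claim 2:} There is $r_\eps$ such that, for all $x\in\Sigma$ and $r\ge r_\eps$,
$$\omega(x,r)\le\eps r\qquad\Longrightarrow\qquad\omega(x,\eta r)\le\eps\eta r.$$

{\it Proof:} Suppose this fails for some $x_k\in\Sigma$ and $r_k\to\infty$. Use Lemma \ref{transfer} along a subsequence with $\nu(x_k,r_k)\to\xi$. Then $0\in\p E$ and $\p E\cap B_1\subset\{|z\cdot\xi|\le\eps\}$. Theorem \ref{DG} and Lemma \ref{transfer} give $\limsup\omega(x_k,\eta r_k)/r_k\le\eps\eta/2$, a contradiction.

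\medskip

Let $x\in\Sigma$ and $r\ge r_\eps$. Start from a radius $l\ge r$ given by Claim 1, and apply Claim 2 until reaching the radius $\eta^jl\in[r,r/\eta)$. We obtain
$$\omega(x,r)\le\omega(x,\eta^jl)\le\eps r/\eta .$$
The starting radius $l$ depends on $x$, but $r_\eps$ does not. Thus $\omega(r)\le\eps r/\eta$ for all $r\ge r_\eps$. Since $\eps$ is arbitrarily small, $\omega(r)=o(r)$, and Theorem \ref{TU} shows that $u$ is one-dimensional.
\end{proof}

\end{document}
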